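\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true,colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\pt{\partial}
\DeclareMathOperator\GG{G}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\tr{tr}

\begin{document}
\title[A short proof of the Shi-type estimates]{Laplacian flow for closed \texorpdfstring{{\boldmath $\GG_2$}}{G2} structures: a short proof of the Shi-type estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E99, 53C25, 53C10}
\keywords{Laplacian flow, $\GG_2$ structure, Shi-type estimates}

\begin{abstract}
We give a short proof of the Shi-type estimates of Lotay and Wei for the curvature $Rm$ and torsion $T$ along the Laplacian flow for closed $\GG_2$ structures. Earlier proofs treat $Rm$ and $T$ as a coupled parabolic system. Ours never differentiates $T$ in time: all covariant derivatives of $T$ are eliminated algebraically, and the maximum principle is applied to a sum of two curvature terms. We also deduce the two long time existence theorems of Lotay and Wei.
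\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the basic regularity theorem for the Laplacian flow, due to Lotay and Wei \cite{LW}: a curvature bound controls every derivative of the curvature and of the torsion. We show that it can be proved from the evolution of the metric alone.

\subsection{Background}
A $\GG_2$ structure on a $7$-manifold $M$ is a positive $3$-form $\varphi$. It induces a metric $g$, and its torsion tensor $T$ measures the failure of $\varphi$ to be parallel. When $T=0$ the holonomy of $g$ lies in $\GG_2$. As a way of looking for such structures, Bryant \cite{Bryant} proposed the Laplacian flow
\begin{equation}\label{flow}
 \pt_t\varphi=\Delta_\varphi\varphi,\qquad d\varphi=0,
\end{equation}
where $\Delta_\varphi=dd^*+d^*d$ is formed using $g$. Bryant and Xu \cite{BX} proved that any closed $\GG_2$ structure on a compact manifold is the initial value of a smooth solution for a short time.

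\subsection{Shi-type estimates}
The following is \cite[Theorem 1.2]{LW}, on which the long time existence and compactness theorems of that paper rest. It is the counterpart of the estimates of Bando \cite{Bando} and Shi \cite{Shi} for Ricci flow.

\begin{thm}\label{main}
There are universal constants $C_k$, $k\geq0$, with the following property. Let $K>0$, and let $\varphi(t)$, $t\in[0,\frac1K]$, solve \eqref{flow} on a compact $7$-manifold $M$ with $|Rm|\leq K$ throughout. Then
\begin{equation}\label{shi}
 |\nabla^kRm|+|\nabla^{k+1}T|\leq C_kKt^{-\frac k2}\quad\text{on }M\times(0,\tfrac1K].
\end{equation}
\end{thm}

\noindent The hypothesis in \cite{LW} is $(|Rm|^2+|\nabla T|^2)^{1/2}\leq K$, which implies ours.

The proof in \cite{LW} starts with a long computation showing that $T$ satisfies a heat equation. It then derives two families of differential inequalities, for $\nabla^kRm$ and for $\nabla^{k+1}T$. The second requires estimates for all the derivatives of $\varphi$ and $*\varphi$. The families are added so that each absorbs the top order terms of the other, and the maximum principle is applied to a weighted sum over all orders up to $k$. Chen \cite{Chen} shortened the bookkeeping by counting degrees, and obtained local estimates for a larger class of flows, without explicit dependence on $K$ and $t$. His argument takes the heat equation for $T$ as an input and keeps both families. The coupled scheme is also the one used in recent work on related flows \cite{Duthie,Dwivedi,FFLMS}.

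Here both the heat equation for $T$ and the second family of inequalities disappear. For a closed $\GG_2$ structure one has, schematically,
\begin{equation}\label{key}
 \nabla T=Rm*\varphi+T*T*\varphi,\qquad |T|^2=-R,
\end{equation}
where $R$ is the scalar curvature. We substitute the first identity each time a derivative falls on $T$. The torsion then occurs only as an undifferentiated coefficient, which the second identity bounds. What remains is one inequality for $|\nabla^kRm|^2$, of the same shape as in Ricci flow. After rescaling, a test function with two terms handles every $k\geq1$ in the same way.

The ingredients have the following sources. The second identity in \eqref{key} and the evolution of the metric are due to Bryant \cite{Bryant}. The first identity is \cite[Proposition 2.4]{LW}, a consequence of Karigiannis's Bianchi identity \cite{Kar}. In \cite[Remark 4.5]{LW} it is used, after the estimates have been proved, to restate their hypothesis in terms of $Rm$. The closest precedent for our use of it is in work of Li \cite[\S1.2]{Li}, who differentiated it once to obtain an inequality for $(\pt_t-\Delta)|Rm|$ free of torsion. Our weights are Chen's degrees, and the last step is Bernstein's method in a form familiar from Ricci flow (cf.~\cite[\S7]{Ha95}). Our contribution is to eliminate the torsion at every order, so that it needs no parabolic theory of its own.

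We prove \eqref{key} in \S\ref{sec:closed} and derive the evolution of the metric in \S\ref{sec:evol}. Thus the proof of Theorem \ref{main}, completed in \S\ref{sec:shi}, quotes from $\GG_2$ geometry only the elementary facts listed in \S\ref{sec:def}.

\subsection{Long time existence}
In \S\ref{sec:long} we deduce that at a finite singular time $T_0$ the curvature grows at least like $(T_0-t)^{-1}$ and the velocity of the flow is unbounded. This recovers \cite[Theorems 1.3 and 1.6]{LW} without the compactness theorem for Laplacian flows.

\section{Closed \texorpdfstring{$\GG_2$}{G2} structures}\label{sec:closed}

\subsection{Definitions and conventions}\label{sec:def}
The facts in this subsection can be found in \cite{Bryant,FG,Kar}. We use the orientation of \cite{Bryant}, so some signs differ from those in \cite{Kar}.

A $3$-form $\varphi$ is positive if at each point there is a frame, called adapted, in which
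\[
 \varphi=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}.
\]
Declaring adapted frames to be orthonormal and oriented defines $g$ and $\psi=*\varphi$. We write components in orthonormal frames, sum over repeated indices and use full tensor norms. The following algebraic identities hold:
\begin{gather}
 \varphi_{kmn}\varphi_{klj}=\delta_{ml}\delta_{nj}-\delta_{mj}\delta_{nl}+\psi_{mnlj},\label{c1}\\
 \varphi_{mbc}\psi_{kabc}=4\varphi_{kam},\qquad \psi_{mabc}\psi_{kabc}=24\delta_{mk}.\label{c2}
\end{gather}
Taking traces gives $\varphi_{mjk}\varphi_{ljk}=6\delta_{ml}$ and $\varphi_{abc}\psi_{kabc}=0$.

The torsion is the $2$-tensor $T$ defined by the first of the following equations, the second being its Hodge dual:
\begin{equation}\label{torsion}
\begin{aligned}
 \nabla_i\varphi_{abc}&=T_{im}\psi_{mabc},\\
 \nabla_i\psi_{mabc}&=-T_{im}\varphi_{abc}+T_{ia}\varphi_{mbc}+T_{ib}\varphi_{amc}+T_{ic}\varphi_{abm}.
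\end{aligned}
\end{equation}
From now on $d\varphi=0$. In this case $T$ is a $2$-form lying in the Lie algebra of $\GG_2$, that is,
\begin{equation}\label{closed}
 T_{jk}=-T_{kj},\qquad T_{jk}\varphi_{ljk}=0,\qquad T_{jk}\psi_{jkml}=-2T_{ml}.
\end{equation}

We set $R_{ijkl}=g(R(e_i,e_j)e_l,e_k)$, so that the Ricci tensor is $R_{ik}=R_{ijkj}$. We also put $(T^2)_{il}=T_{im}T_{ml}$, a symmetric tensor of trace $-|T|^2$. The symbol $S*S'$ stands for a universal linear combination of metric contractions of $S\otimes S'$.

\subsection{Curvature and torsion}
The identities in the next lemma are known, and the computation is a condensed form of those in \cite{Kar} and \cite[\S2.3]{LW}.

\begin{lem}\label{lem:key}
Every closed $\GG_2$ structure satisfies \eqref{key}. Moreover, with $B_{ijk}=\nabla_iT_{jk}-\nabla_jT_{ik}$, we have
\begin{equation}\label{traces}
 \varphi_{ljk}\nabla_iT_{jk}=2(T^2)_{il},\qquad \varphi_{ljk}B_{ijk}=R_{il}+3(T^2)_{il}.
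\end{equation}
\end{lem}

\begin{proof}
By \eqref{c2}, \eqref{torsion} and the Ricci identity,
\begin{align*}
 \psi_{kabc}\nabla_i\nabla_j\varphi_{abc}&=24\nabla_iT_{jk}+12T_{ia}T_{jm}\varphi_{kam},\\
 \psi_{kabc}(\nabla_i\nabla_j-\nabla_j\nabla_i)\varphi_{abc}&=3R_{ijam}\varphi_{mbc}\psi_{kabc}=12R_{ijam}\varphi_{kam}.
\end{align*}
Comparing the two lines gives Karigiannis's identity
\begin{equation}\label{bianchi}
 B_{ijk}=\big(\tfrac12R_{ijmn}-T_{im}T_{jn}\big)\varphi_{kmn}.
\end{equation}
As $T$ is skew, $2\nabla_iT_{jk}=B_{ijk}-B_{jki}+B_{kij}$. This proves the first part of \eqref{key}.

Differentiating $T_{jk}\varphi_{ljk}=0$ gives
\[
 \varphi_{ljk}\nabla_iT_{jk}=-T_{im}T_{jk}\psi_{mljk}=2(T^2)_{il}.
\]
Next contract \eqref{bianchi} with $\varphi_{ljk}$ and use \eqref{c1}. The first Bianchi identity gives $R_{ijmn}\psi_{mnlj}=0$, so by \eqref{closed}
\[
 \varphi_{ljk}B_{ijk}=R_{il}+T_{ij}T_{jl}-T_{im}T_{jn}\psi_{jnml}=R_{il}+3(T^2)_{il}.
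\]
Finally, $\varphi_{ijk}B_{ijk}=2\varphi_{ijk}\nabla_iT_{jk}$. Taking traces in \eqref{traces} therefore yields $R-3|T|^2=-4|T|^2$, which is the second part of \eqref{key}.
\end{proof}

\subsection{Weights}
Give $g$, $\varphi$ and $\psi$ weight $0$, give $T$ weight $1$, and give $\nabla^jRm$ weight $j+2$. A \emph{monomial} is a tensor product of these tensors, possibly with indices raised, permuted or contracted. Its weight is the sum of the weights of its factors. \emph{Derivatives of $T$ are not allowed as factors.}

We write $P_w$ for any universal linear combination of monomials of weight $w$. We write $Q_w$ instead if each of the monomials has at least two factors of positive weight.

\begin{lem}\label{lem:weight}
We have $\nabla P_w=P_{w+1}$ and $\nabla Q_w=Q_{w+1}$. In particular, $\nabla^{k+1}T=P_{k+2}$ for all $k\geq0$.
\end{lem}

\begin{proof}
Apply the Leibniz rule and substitute
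\[
 \nabla\varphi=T*\psi,\qquad\nabla\psi=T*\varphi,\qquad\nabla T=Rm*\varphi+T*T*\varphi.
\]
Each substitution, like the passage from $\nabla^jRm$ to $\nabla^{j+1}Rm$, raises the weight by one and does not reduce the number of factors of positive weight.
\end{proof}

\begin{lem}\label{lem:bound}
Let $k\geq0$, and suppose that at some point
\begin{equation}\label{hyp}
 |Rm|\leq K\leq1\quad\text{and}\quad|\nabla^jRm|\leq LK\ \text{ for }1\leq j<k.
\end{equation}
Then at that point
\[
 |P_{k+2}|\leq C\big(|\nabla^kRm|+K\big),\qquad |Q_{k+4}|\leq C\big(|\nabla^{k+1}Rm|+|\nabla^kRm|+K\big),
\]
where $C$ depends only on $L$ and on the universal expression being estimated.
\end{lem}

\begin{proof}
The norms of $g$, $\varphi$ and $\psi$ are constant, and $|T|^2\leq CK$ by \eqref{key}. Consider a single monomial.

Suppose it has no factor $\nabla^jRm$ with $j\geq k$. Then all of its factors are bounded. Its weight is at least $2$, so it contains a curvature factor or two copies of $T$. Hence its norm is at most $CK$.

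Otherwise, single out a factor $\nabla^jRm$ with $j\geq k$. The other factors have total weight at most $2$, so they are among $g,\varphi,\psi,T,Rm$ and are bounded. In $P_{k+2}$ we must have $j=k$. In $Q_{k+4}$ the other factors have positive total weight, so $j\leq k+1$.
\end{proof}

\section{Evolution equations}\label{sec:evol}

Let $\varphi(t)$ solve \eqref{flow}. We write $v=\pt_tg$ and $\Delta=\nabla_i\nabla_i$.

\subsection{The metric}
We include a proof of Bryant's formula \cite{Bryant} for $v$.

\begin{lem}\label{lem:metric}
We have $v=-2Ric-\frac23|T|^2g-4T^2$. In particular, $v=-2Ric+Q_2$ and $|v|\leq C|Rm|$.
\end{lem}

\begin{proof}
The positive forms at $x\in M$ make up one $\GL(T_xM)$-orbit, on which $\varphi\mapsto g$ is equivariant. So there is a matrix $A$ with
\[
 (\pt_t\varphi)_{ijk}=A_{im}\varphi_{mjk}+A_{jm}\varphi_{imk}+A_{km}\varphi_{ijm},\qquad v_{il}=A_{il}+A_{li}.
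\]
By \eqref{c1}, the tensor $H_{il}=(\pt_t\varphi)_{ijk}\varphi_{ljk}$ equals $4A_{il}+2(\tr A)\delta_{il}+2A_{jm}\psi_{imlj}$. Hence
\begin{equation}\label{var}
 \tfrac12(H_{il}+H_{li})=2v_{il}+(\tr v)\delta_{il}.
\end{equation}
On the other hand, $(d^*\varphi)_{bc}=-T_{am}\psi_{mabc}=-2T_{bc}$, so $\pt_t\varphi=-2\,dT$. By \eqref{traces},
\[
 H_{il}=-2\varphi_{ljk}(2B_{ijk}-\nabla_iT_{jk})=-4R_{il}-8(T^2)_{il}.
\]
The trace of \eqref{var} now reads $9\tr v=-4R+8|T|^2=12|T|^2$. Substituting this back into \eqref{var} gives the formula.
\end{proof}

\subsection{The curvature and its derivatives}
We recall three standard formulae, valid for any family of metrics with $\pt_tg=v$ (see \cite{CK,Ha82}).

First, the Christoffel symbols vary by $\frac12g^{lp}(\nabla_iv_{jp}+\nabla_jv_{ip}-\nabla_pv_{ij})$. Consequently $Rm$, regarded as a $(1,3)$-tensor, varies by a universal linear expression $\mathcal D(v)$ in $\nabla^2v$. The Bianchi identities show \cite[\S7]{Ha82} that for every metric
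\begin{equation}\label{ham}
 \mathcal D(-2Ric)=\Delta Rm+Rm*Rm.
\end{equation}
The other two formulae concern an arbitrary time-dependent tensor $S$:
\begin{align}
 (\pt_t-\Delta)\nabla S&=\nabla(\pt_t-\Delta)S+\nabla v*S+\nabla Rm*S+Rm*\nabla S,\label{comm}\\
 (\pt_t-\Delta)|S|^2&=-2|\nabla S|^2+2\langle S,(\pt_t-\Delta)S\rangle+v*S*S.\label{norm}
\end{align}

\begin{prop}\label{prop:evol}
Along the Laplacian flow, $(\pt_t-\Delta)\nabla^kRm=Q_{k+4}$ for all $k\geq0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:metric}, \eqref{ham} and Lemma \ref{lem:weight},
\[
 (\pt_t-\Delta)Rm=Rm*Rm+\mathcal D(Q_2)=Q_4.
\]
Assume the claim for $k$ and take $S=\nabla^kRm$ in \eqref{comm}. The first term on the right is $\nabla Q_{k+4}=Q_{k+5}$. Since $\nabla v=P_3$, each of the other terms is a product of two expressions of positive weight, with total weight $k+5$.
\end{proof}

\begin{corr}\label{cor:ineq}
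Let $u_k=|\nabla^kRm|^2$. Wherever \eqref{hyp} holds, we have
\begin{equation}\label{ineq}
 (\pt_t-\Delta)u_k\leq-u_{k+1}+C(u_k+K^2),\qquad C=C(k,L).
\end{equation}
\end{corr}

\begin{proof}
Combining \eqref{norm}, Proposition \ref{prop:evol}, Lemma \ref{lem:bound} and $|v|\leq C$ gives
\[
 (\pt_t-\Delta)u_k\leq-2u_{k+1}+C\sqrt{u_k}\,\big(\sqrt{u_{k+1}}+\sqrt{u_k}+K\big).
\]
Young's inequality then yields \eqref{ineq}.
\end{proof}

\section{Derivative estimates}\label{sec:shi}

\begin{proof}[Proof of Theorem \ref{main}]
For $k=0$ the estimate follows from \eqref{key}. Let $k\geq1$ and assume the theorem for all smaller orders.

Fix $t_0\in(0,\frac1K]$. The forms $t_0^{-3/2}\varphi(t_0t)$ again solve \eqref{flow}, with metrics $t_0^{-1}g(t_0t)$. This rescaling replaces $K$ by $Kt_0\leq1$ and multiplies the left side of \eqref{shi} by $t_0^{1+k/2}$. It therefore suffices to prove \eqref{shi} at $t=1$, assuming $K\leq1$.

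By the inductive hypothesis, \eqref{hyp} holds on $M\times[\frac12,1]$ with $L=L(k)\geq1$. In particular $u_{k-1}\leq L^2K^2$ there. Corollary \ref{cor:ineq}, at orders $k$ and $k-1$, gives a constant $a=a(k)>0$ such that
\[
 (\pt_t-\Delta)u_k\leq a(u_k+K^2),\qquad(\pt_t-\Delta)u_{k-1}\leq-u_k+aK^2
\]
on $M\times[\frac12,1]$. Hence the function
\[
 f=(t-\tfrac12)u_k+(a+1)u_{k-1}
\]
satisfies $(\pt_t-\Delta)f\leq a(a+2)K^2$, and $f\leq(a+1)L^2K^2$ at $t=\frac12$. As $M$ is compact, the maximum principle gives
\[
 u_k(\cdot,1)\leq2f(\cdot,1)\leq\big(2(a+1)L^2+a(a+2)\big)K^2.
\]
This is the curvature estimate. By Lemmas \ref{lem:weight} and \ref{lem:bound}, at $t=1$ we also have
\[
 |\nabla^{k+1}T|=|P_{k+2}|\leq C\big(|\nabla^kRm|+K\big)\leq C'K,
\]
with constants depending only on $k$.
\end{proof}

\section{Long time existence}\label{sec:long}

As an application we prove the following result, which contains \cite[Theorems 1.3 and 1.6]{LW}.

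\begin{thm}\label{thm:long}
Let $\varphi(t)$ solve \eqref{flow} on a compact $7$-manifold $M$, on a maximal interval $[0,T_0)$ with $T_0<\infty$.
\begin{itemize}
\item[(a)] There is a universal $c>0$ such that $\max_M|Rm(\cdot,t)|\geq c/(T_0-t)$ for all $t\in[0,T_0)$.
\item[(b)] As $t\nearrow T_0$, the metrics $g(t)$ do not converge uniformly to a continuous Riemannian metric. In particular, $|\Delta_\varphi\varphi|$ is unbounded on $M\times[0,T_0)$.
\end{itemize}
\end{thm}

Part (a) follows Hamilton's argument \cite[\S14]{Ha82}. Part (b) is a blow-up argument in the manner of \cite{Sesum} and \cite[\S8]{LW}; see also \cite[\S5]{Chen}, and compare \cite{Simon} for Ricci flow. It uses the following Riemannian compactness theorem. Suppose that a sequence of complete pointed Riemannian $n$-manifolds has uniform bounds on each $|\nabla^kRm|$, and a uniform positive lower bound on the volumes of the unit balls about the base points. Then a subsequence converges smoothly, in the pointed sense, to a complete Riemannian manifold. This is \cite[Theorem 2.3]{HaC} combined with the injectivity radius estimate of \cite{CGT}.

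\begin{proof}
(a) By \eqref{key}, $|Q_4|\leq C(|Rm|^{1/2}|\nabla Rm|+|Rm|^2)$. So \eqref{norm}, Proposition \ref{prop:evol} and Young's inequality give $(\pt_t-\Delta)u_0\leq bu_0^{3/2}$ for a universal $b>0$. Put $c=2/b$ and suppose that (a) fails at some time. Comparison with the equation $y'=by^{3/2}$ shows that $|Rm|\leq K$ on $M\times[0,T_0)$ for some $K$, which we may take larger than $1/T_0$.

Theorem \ref{main} on the intervals $[t-\frac1K,t]$, together with smoothness on $[0,\frac1K]$, now bounds every $P_w$ on $M\times[0,T_0)$. Since $v=P_2$, the metrics $g(t)$ are uniformly equivalent. Let $\overline\nabla$ be the Levi-Civita connection of $g(0)$, and let $E=\nabla-\overline\nabla$. Then
\[
 \pt_tE=P_3,\qquad\pt_t\varphi=P_2,\qquad\overline\nabla P_w=P_{w+1}+E*P_w.
\]
By iterating the last identity, we see that $\overline\nabla{}^mP_w$ is bounded once $\overline\nabla{}^jE$ is bounded for all $j<m$. Integrating $\pt_t\overline\nabla{}^mE=\overline\nabla{}^mP_3$ for $m=0,1,2,\dots$ in turn therefore bounds every $\overline\nabla{}^mE$, and hence every $\pt_t\overline\nabla{}^m\varphi$.

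Thus $\varphi(t)$ converges smoothly to a closed $3$-form as $t\nearrow T_0$. The limit is positive, because adapted frames at a point are $g(t)$-orthonormal and so subconverge to a frame. Short time existence \cite{BX} continues the flow beyond $T_0$, contradicting maximality.

(b) Suppose that $g(t)$ converges uniformly to a continuous Riemannian metric $g_*$. By (a) there are $t_i\nearrow T_0$ and $x_i\to x_*$ with
\[
 K_i:=|Rm(x_i,t_i)|=\max_{M\times[0,t_i]}|Rm|\to\infty.
\]
Let $g_i=K_ig(t_i)$. For large $i$, Theorem \ref{main} on $[t_i-K_i^{-1},t_i]$ gives $|\nabla^kRm|\leq C_k$ for the metric $g_i$.

Choose coordinates near $x_*$ in which $g_*(x_*)$ is Euclidean, recentre them at $x_i$, and dilate by $K_i^{1/2}$. In the new coordinates $g_i$ tends to the Euclidean metric uniformly on compact subsets of $\R^7$. So $(M,g_i,x_i)$ converges to $\R^7$ in the pointed Gromov--Hausdorff sense, and the volumes of the unit balls about $x_i$ are bounded below. A subsequence therefore converges smoothly. By uniqueness of complete Gromov--Hausdorff limits, the smooth limit is isometric to $\R^7$ and so is flat. This is impossible, since $|Rm_{g_i}(x_i)|=1$ for all $i$.

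Finally, \eqref{var} gives $|\pt_tg|\leq C|\Delta_\varphi\varphi|$. If the right side were bounded, the metrics $g(t)$ would be uniformly equivalent and uniformly Lipschitz in $t$. They would then converge uniformly to a continuous Riemannian metric, which we have just excluded.
\end{proof}

\section{Concluding remarks}

We end with two comments on the scope of the method.

\begin{enumerate}
\item Apart from its scaling, the flow equation entered the proof of Theorem \ref{main} only through $\pt_tg=-2Ric+Q_2$, and this relation is itself invariant under the scaling. So \eqref{shi} holds for any smooth family of closed $\GG_2$ structures on a compact manifold whose metrics evolve in this way and satisfy $|Rm|\leq K$, with constants depending on $k$ and the coefficients of $Q_2$.
\item We used closedness to solve \eqref{bianchi} for $\nabla T$ and to bound $T$ by the curvature. For general $\GG_2$ structures neither is possible, since a flat metric is induced by structures with arbitrarily large $T$ and $\nabla T$. The argument therefore does not replace the coupled estimates of \cite{Chen,Dwivedi} for flows that do not preserve closedness.
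\end{enumerate}

\end{document}
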